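# The splitting number of a singular cardinal can exceed that cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathfrak s(\aleph_\omega)=\aleph_{\omega+1}$ holds in a ccc extension of $L$. This answers a question of Zapletal without large cardinals. From a supercompact cardinal we obtain $\mathfrak s(\kappa)=\kappa^+$ at a singular $\kappa$ of uncountable cofinality, which removes the thinness restriction from a theorem of Fuchs and Minden. We also answer their question about the stationary splitting number.

## 1. Introduction

A set $X\subseteq\kappa$ *splits* $A\in[\kappa]^\kappa$ if $A\cap X$ and $A\setminus X$ both have size $\kappa$. The splitting number $\mathfrak s(\kappa)$ is the least size of a family containing a set that splits $A$ for every $A\in[\kappa]^\kappa$. Replacing "of size $\kappa$" throughout by "unbounded" or "stationary" defines $\mathfrak s_{\rm unb}(\kappa)$ and $\mathfrak s_{\rm stat}(\kappa)$. In the language of Fuchs and Minden [FM], $\mathfrak s(\kappa)>\kappa$ says that $\mathsf{Split}_\kappa([\kappa]^\kappa)$ fails, and similarly for the other two numbers.

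Zapletal [Z] asked whether $\mathfrak s(\aleph_\omega)>\aleph_\omega$ is consistent. The question, for $\aleph_\omega$ or any other singular cardinal, is left open in [FM].

**Previous results.** Let $\kappa$ be singular.

* $\mathfrak s(\kappa)\le\operatorname{cf}([\kappa]^{\operatorname{cf}\kappa},\subseteq)$. This is due to Zapletal [Z] for $\aleph_\omega$ and is proved in general by Hayashi [H, Theorem 4.3]. In particular, $\mathfrak s(\aleph_\omega)>\aleph_{\omega+1}$ has large cardinal strength [Z].
* $\mathfrak s(\kappa)\le\mathfrak s_{\rm unb}(\kappa)=\mathfrak s(\operatorname{cf}\kappa)$. If $\operatorname{cf}\kappa>\omega$, then $\mathfrak s_{\rm stat}(\kappa)=\mathfrak s_{\rm stat}(\operatorname{cf}\kappa)$ [FM, §5].
* By a result of Kamo reported in [Z], $\mathfrak s(\omega)>\aleph_\omega$ is consistent with $\mathfrak s(\aleph_\omega)=\aleph_1$.
* Relative to a supercompact cardinal, there can be a singular $\kappa$ of uncountable cofinality with $\mathfrak s_{\rm unb}(\kappa),\mathfrak s_{\rm stat}(\kappa)>\kappa$ and with no *thin* splitting family $\langle X_\beta:\beta<\kappa\rangle$ [FM, §5]. Thin means that each proper initial segment of the family cuts $\kappa$ into fewer than $\kappa$ pieces.

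The recent preprint [U] also studies $\mathfrak s(\kappa)$ for singular $\kappa$. I have seen only excerpts of it, and nothing below depends on it. To my knowledge, no model of $\mathfrak s(\kappa)>\kappa$ with $\kappa$ singular was known from any hypothesis.

**New results.**

**Theorem A.** *Assume $V=L$ and let $\omega\le\eta<\omega_1$. In some ccc extension, $\mathfrak p=2^{\aleph_0}=\aleph_{\eta+1}$ and $\mathfrak s(\kappa)=\kappa^+$ for every singular $\kappa\le\aleph_\eta$. In particular, $\mathfrak s(\aleph_\omega)=\aleph_{\omega+1}$ is consistent relative to ZFC.*

By Zapletal's result, this is the largest value of $\mathfrak s(\aleph_\omega)$ obtainable without large cardinals.

**Theorem B.** *Relative to a supercompact cardinal, it is consistent that $\theta$ is supercompact and $\kappa=\theta^{+\theta}$ satisfies*
$$\mathfrak s(\kappa)=\mathfrak s_{\rm unb}(\kappa)=\mathfrak s_{\rm stat}(\kappa)=\kappa^+.$$

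Thus all three split principles fail at $\kappa$, with no thinness restriction. A separate short argument gives a negative answer to the closing question of [FM], whether $\mathfrak s_{\rm stat}(\theta)\le\mathfrak s(\theta)$ for every uncountable regular $\theta$.

**Theorem C.** *Relative to a supercompact cardinal, it is consistent that $\theta$ is supercompact and $\mathfrak s(\theta)=\theta^+<\mathfrak s_{\rm stat}(\theta)$.*

**Method and credits.** The inequality $\mathfrak s(\kappa)>\kappa$ requires $2^{\operatorname{cf}\kappa}>\kappa$, so large homogeneous sets cannot be found by counting. We add homogeneous rectangles for all relevant colourings by forcing. Adding homogeneous sets along systems of isomorphic names is an idea from Shelah's work on square bracket relations; see [S] and its references.

The main difficulty is the chain condition, since rectangles added for different colourings can impose conflicting demands. We control this with a coding of ordinals modelled on Todorcevic's walks and full lower trace along square sequences [T]. For uncountable cofinality we use partial squares in the style of Baumgartner. The argument for stationary pseudo-intersections follows Kamo and [FM, §4].

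## 2. The forcing theorem and its consequences

Fix an infinite regular $\theta=\theta^{<\theta}$. The reader interested only in Theorem A may take $\theta=\omega$. *Small* means of size less than $\theta$. Let $\Lambda=\theta^{+(\eta+1)}$ with $2\le\eta<\theta^+$, and let $\mathcal N$ be the set of cardinals in $[\theta^+,\Lambda)$. Thus $|\mathcal N|\le\theta$. Our hypothesis is:

**(H)** $2^\nu=\nu^+$ for $\theta\le\nu<\Lambda$. For each $\nu\in\mathcal N$ there are clubs $C_d\subseteq d$ of order type at most $\nu$, for limit $d<\nu^+$, such that $C_e=C_d\cap e$ whenever $e$ is a limit point of $C_d$ and $\operatorname{otp}(C_d\cap e)\ge\theta$.

For $\theta=\omega$ the last requirement is $\square_\nu$, so (H) holds in $L$ [J].

**Theorem 2.1.** *Assume (H). There is a $\theta$-directed closed, $\theta^+$-cc poset of size $\Lambda$ forcing $2^\theta\le\Lambda$ and the following.*

**(R)** *Let $\mu>\theta$ be regular with $\mu^{++}\le\Lambda$, and let $g:\mu^{++}\times\mu\to2$. There are $h:\mu\to2$ and sets $A_k\in[\mu^{++}]^{\mu^+}$, $k<\theta$, such that for every small $b\subseteq\mu$ there is $k$ with $g(\alpha,\beta)=h(\beta)$ for all $(\alpha,\beta)\in A_k\times b$.*

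**(P)** *Let $\mathcal Y$ be a family of fewer than $\Lambda$ subsets of $\theta$ whose small subfamilies have intersections of size $\theta$. There is $Y\in[\theta]^\theta$ with $Y\setminus X$ small for all $X\in\mathcal Y$. If $\mathcal Y$ is contained in a normal measure, $Y$ can be taken stationary.*

The proof occupies §§3–7. We first deduce Theorems A and B.

**Proposition 2.2.** *Suppose that in this extension $\theta$ is $\omega$ or measurable. Then $\mathfrak s(\kappa)=\kappa^+$ for every singular $\kappa<\Lambda$ of cofinality $\theta$.*

*Proof.* By the chain condition, the ground model's $[\kappa]^\theta$ remains cofinal. It has size $\kappa^+$, so $\mathfrak s(\kappa)\le\kappa^+$ by the bound quoted above.

Let $X_\beta\subseteq\kappa$ for $\beta<\kappa$, and let $g(\cdot,\beta)$ be the characteristic function of $X_\beta$. Choose increasing regular cardinals $\mu_n>\theta$, $n<\theta$, with supremum $\kappa$. Apply (R) to $g\restriction(\mu_n^{++}\times\mu_n)$ to get $h_n$ and $A_{n,k}$. Let $U$ be a $\theta$-complete nonprincipal ultrafilter on $\theta$, and put
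$$h(\beta)=\lim_U h_n(\beta),\qquad Y_\beta=\{(n,k):g(\alpha,\beta)=h(\beta)\text{ for all }\alpha\in A_{n,k}\}.$$

If $b\subseteq\kappa$ is small, then $b\subseteq\mu_n$ and $h_n\restriction b=h\restriction b$ for $U$-almost all $n$. For each such $n$, some $(n,k)$ lies in $\bigcap_{\beta\in b}Y_\beta$. So (P), applied on $\theta\times\theta$, gives a set $Y$ of size $\theta$ almost contained in every $Y_\beta$ and in every $[m,\theta)\times\theta$.

The set $A=\bigcup_{(n,k)\in Y}A_{n,k}$ has size $\kappa$. For each $\beta$, the points $\alpha\in A$ with $g(\alpha,\beta)\ne h(\beta)$ lie in fewer than $\theta$ of the sets $A_{n,k}$. There are therefore fewer than $\kappa$ such points, and $X_\beta$ does not split $A$. ∎

Theorem A follows by taking $\theta=\omega$.

*Proof of Theorem B.* Start with GCH and a supercompact $\theta$. Laver's preparation [L] makes the supercompactness indestructible under $\theta$-directed closed forcing and preserves GCH from $\theta$ on. Let $\eta=\theta$, so $\Lambda=\kappa^+$. We force (H) in the standard way.

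For $\nu\in\mathcal N$, let $\mathbb S_\nu$ consist of the sequences $\langle C_d:d\le\gamma,\ d\text{ limit}\rangle$ satisfying the requirements in (H), where $\gamma<\nu^+$ is a limit ordinal. Order it by end-extension. It has size $\nu^+$. It is $\theta$-directed closed, because a club of order type less than $\theta$ is subject to no coherence requirement. It is $(\nu+1)$-strategically closed: at limit moves, the good player uses the tops of her earlier moves as the new club. By induction on $\gamma<\nu^+$, using this strategy, every condition extends past $\gamma$.

Force with the full support product of the $\mathbb S_\nu$. For regular $\rho\in[\theta^+,\Lambda]$, the product over $\nu\ge\rho$ adds no $\rho$-sequences, and the product over $\nu<\rho$ has size at most $\rho$. Hence cofinalities are preserved, as is $2^\rho=\rho^+$. No $\theta$-sequences are added, so GCH also persists at $\theta$ and at the singular members of $\mathcal N$. Thus (H) holds.

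Now apply Theorem 2.1. Both steps are $\theta$-directed closed, so $\theta$ remains supercompact. Proposition 2.2 gives $\mathfrak s(\kappa)=\kappa^+$.

Given fewer than $\Lambda$ subsets of $\theta$, replace some by their complements so that all lie in one normal measure. Then (P) gives a stationary set that none of them splits into unbounded sets. Hence $\mathfrak s(\theta)=\mathfrak s_{\rm stat}(\theta)=\Lambda$. The equalities quoted from [FM] finish the proof. ∎

## 3. Codes for ordinals

Assume (H) through §7.

Fix $\theta$ many distinct *labels*. They include $\underline k$ for $k<\theta$, $\underline\nu$ for $\nu\in\mathcal N$, and a few words used below. An *expression* is an ordinal below $\Lambda$ (an *atom*), a label, or a sequence of length less than $\theta$ of previously formed expressions. These three kinds of object are kept formally distinct. Inside an expression, a small set of ordinals stands for its increasing enumeration.

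The set $\operatorname{at}E$ of atoms occurring in $E$ is small. At most $(|Y|+\theta)^{<\theta}$ expressions have all their atoms in $Y$. For a partial function $\sigma$ on ordinals, $\sigma E$ is obtained by applying $\sigma$ to every atom and leaving the labels fixed. It is defined only if $\operatorname{at}E\subseteq\operatorname{dom}\sigma$. For partial functions, *increasing* means strictly increasing.

### One cardinal

Fix $\nu\in\mathcal N$ and its sequence from (H). Add $0$ to every $C_d$, and put $C_{d+1}=\{0,d\}$. Let $d(j)$ be the $j$-th element of $C_d$. The *position* of $c<d$ in $C_d$ is the least $i$ with $c\le d(i)$.

Let $J(i)=[0,i]$ if $i<\theta$. Otherwise let $J(i)=[i_0,i]$, where $i_0$ is the largest limit ordinal $\le i$. This interval is small, and $J(j)=J(i)\cap[0,j]$ for $j\in J(i)$.

For $c\le d<\nu^+$, define an expression $t(c,d)=t_\nu(c,d)$ by recursion on $d$. Put $t(d,d)=\langle\rangle$. If $c<d$ has position $i$, put
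$$t(c,d)=\Big\langle t(c,d(i)),\ \big\langle\langle j,t(d(j),d(i))\rangle:j\in J(i)\big\rangle\Big\rangle.$$
All its atoms are below $\nu$. Coherence gives
$$t(b,d)=t(b,d(j))\quad\text{if $j\ge\theta$ is a limit ordinal and $b<d(j)$.}\tag{1}$$

**Lemma 3.1.** *Let $\sigma$ be an increasing partial function. Write $(c,d)\sim(c',d')$ for $\sigma t(c,d)=t(c',d')$. Suppose $(c,d)\sim(c',d')$.*

*(a) If $(b,d)\sim(b',d')$, then $b\le c\iff b'\le c'$.*

*(b) If $b\le c$ and $b'\le c'$, then $(b,c)\sim(b',c')\iff(b,d)\sim(b',d')$.*

*Proof.* We use induction on $d$. Note that $c=d$ iff $c'=d'$, and both claims are trivial in that case. So let $c<d$ and $c'<d'$ have positions $i$ and $i'$, and put $e=d(i)$, $e'=d'(i')$. The relation $(c,d)\sim(c',d')$ says exactly that $\sigma$ maps $J(i)$ onto $J(i')$, that $(c,e)\sim(c',e')$, and that
$$(d(j),e)\sim(d'(\sigma j),e')\quad\text{for all }j\in J(i).\tag{2}$$
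In particular, $\sigma i=i'$.

(a) If $b=d$, then $b'=d'$ and both inequalities fail. Otherwise $\sigma$ maps the position of $b$ to that of $b'$. If the position of $b$ differs from $i$, the positions decide both comparisons in the same way. If it equals $i$, apply (a) at $e$.

(b) By (b) at $e$, it suffices to prove
$$(b,e)\sim(b',e')\iff(b,d)\sim(b',d').\tag{3}$$
Let $k\le i$ and $k'\le i'$ be the positions of $b$ in $C_d$ and of $b'$ in $C_{d'}$. Each side of (3) implies
$$k\le j\iff k'\le\sigma j\quad\text{for all }j\in J(i).\tag{4}$$
For the left side, use (2) and (a) at $e$. For the right side, use $\sigma k=k'$. So we may assume (4).

Let $j$ be the least member of $J(i)$ with $k\le j$. Then $j'=\sigma j$ is the least member of $J(i')$ with $k'\le j'$. By (2) and (b) at $e$, the left side of (3) is equivalent to
$$(b,d(j))\sim(b',d'(j')).\tag{5}$$

*Case 1: $k=j$ and $k'=j'$.* Here $\sigma$ maps $J(j)$ onto $J(j')$. By (2) and (b) at $e$, we have $(d(l),d(j))\sim(d'(\sigma l),d'(j'))$ for $l\in J(j)$. By the definition of $t$, the right side of (3) is therefore equivalent to (5).

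*Case 2: $k<j$ and $k'<j'$.* Then $j=\min J(i)>0$ and $j'=\min J(i')>0$. Both are limit ordinals $\ge\theta$, so (1) makes the right side of (3) equivalent to (5).

*Case 3: exactly one of $k=j$ and $k'=j'$ holds.* The right side of (3) fails, because $\sigma k=k'$ is impossible. Also $j=\min J(i)$ and $j'=\min J(i')$, so each is zero or a limit. Hence $b=d(j)$ iff $k=j$, and $b'=d'(j')$ iff $k'=j'$. Exactly one of the two expressions compared in (5) is empty, so (5) fails too. ∎

Taking $\sigma$ to be the identity on a suitable set, we see that $t(\cdot,d)$ is injective and that
$$\operatorname{at}t(b,d)\subseteq\operatorname{at}t(b,c)\cup\operatorname{at}t(c,d)\qquad(b\le c\le d).\tag{6}$$

### Several cardinals

For $\lambda\in\mathcal N\cup\{\Lambda\}$, a *$\lambda$-chart* is a sequence $\bar c=\langle c_\nu:\lambda\le\nu\in\mathcal N\rangle$ with $\nu\le c_\nu<\nu^+$. The *code* $[E]=[E]_{\bar c}$ of an expression is defined recursively:

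* $[\ell]=\langle\underline0,\ell\rangle$ for a label $\ell$;
* $[\langle E_j\rangle_j]=\langle\underline1,\langle[E_j]\rangle_j\rangle$;
* $[y]=\langle\underline2,y\rangle$ for an atom $y<\lambda$;
* $[y]=\langle\underline\nu,[t_\nu(y,c_\nu)]\rangle$ for an atom $y$ with $|y|=\nu\ge\lambda$ and $y\le c_\nu$.

The code is undefined if the recursion meets an atom $y\ge\lambda$ with $y>c_{|y|}$. When it is defined, all its atoms are below $\lambda$.

**Lemma 3.2.** *If $Y\subseteq\Lambda$ and $|Y|\le\lambda$, some $\lambda$-chart codes every member of $Y$.*

*Proof.* This is trivial for $\lambda=\Lambda$. Otherwise build a continuous chain $\langle Y_i:i\le\theta^+\rangle$ of sets of size at most $\lambda$, starting from $Y\cup\mathcal N$. For $\lambda\le\nu\in\mathcal N$, let $e^i_\nu=\sup(Y_i\cap\nu^+)$. Form $Y_{i+1}$ by adding every $e^i_\nu+1$ and all atoms of $t_\nu(y,e^i_\nu)$ for $y\in Y_i\cap\nu^+$.

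Put $c_\nu=e^{\theta^+}_\nu$. The ordinals $e^i_\nu$, $i<\theta^+$, form a club in $c_\nu$, which has cofinality $\theta^+$. So unboundedly many of them are limit points of $C_{c_\nu}$ at positions $\ge\theta$. By (1), the atoms of $t_\nu(y,c_\nu)$ belong to $Y_{\theta^+}$ whenever $y\in Y_{\theta^+}\cap\nu^+$. By induction on $y$, every $y\in Y_{\theta^+}$ has a code. ∎

## 4. Good sets

Fix a $\theta^+$-chart $\bar d$. Call $[0,\theta^+)$ and the intervals $[\nu,\nu^+)$, $\nu\in\mathcal N$, *blocks*.

A partial function $\rho$ from $\theta^+$ to $\theta^+$ has a *lift* $\hat\rho$. It agrees with $\rho$ on the first block. On $[\nu,\nu^+)$ it is defined, by recursion on $\nu$, by
$$\hat\rho(y)=y'\iff y,y'\in[\nu,d_\nu]\ \text{ and }\ \hat\rho\,t_\nu(y,d_\nu)=t_\nu(y',d_\nu).$$
This is a partial function, because $t_\nu(\cdot,d_\nu)$ is injective. It maps each block into itself. Induction gives the following facts, the second by Lemma 3.1(a).

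* If $\rho\subseteq\rho'$, then $\hat\rho\subseteq\hat\rho'$.
* If $\rho$ is increasing, so is $\hat\rho$.
* If $\rho[E]_{\bar d}=[E']_{\bar d}$, then $\hat\rho E=E'$.

Now fix a lift $\pi$, which need not be increasing or injective. For $A\subseteq\operatorname{dom}\pi$, let $D(A)$ be the least superset of $A$ closed under this rule:

> If $z\in D(A)$, $|z|=\nu\in\mathcal N$, and $z\le a$ for some $a\in A$ in the same block as $z$, then $\operatorname{at}t_\nu(z,d_\nu)\subseteq D(A)$.

Note that $a$ must belong to $A$ itself. We have $D(A)\subseteq\operatorname{dom}\pi$. Call $A$ *good* if $A\subseteq\operatorname{dom}\pi$ and $\pi$ is increasing on $D(A)$. Subsets of good sets are good, and so are unions of chains of good sets.

**Lemma 4.1 (decoding).** *Let $A$ be good and let $\bar c,\bar c'$ be $\lambda$-charts. Suppose that $\operatorname{at}[E]_{\bar c}\subseteq A$ and $\pi[E]_{\bar c}=[E']_{\bar c'}$. Suppose also that $c_\nu\in A$ and $\pi c_\nu=c'_\nu$ for every $\nu\ge\lambda$ whose label occurs in $[E]_{\bar c}$. Then $A\cup\operatorname{at}E$ is good and $\pi E=E'$.*

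*Proof.* We use induction on the code, for all $A$ simultaneously. Labels and atoms below $\lambda$ are immediate. For a sequence, treat the entries in order, enlarging $A$ each time and taking unions at limits.

It remains to treat an atom $E=y$ with $|y|=\nu\ge\lambda$. Then $E'$ is an atom $y'$ in the same block, with $y\le c_\nu$ and $y'\le c'_\nu$. By induction, $B=A\cup\operatorname{at}t_\nu(y,c_\nu)$ is good and $\pi t_\nu(y,c_\nu)=t_\nu(y',c'_\nu)$.

The map $\sigma=\pi\restriction D(B)$ is increasing. Since $c_\nu\in B$, we have $\sigma t_\nu(c_\nu,d_\nu)=t_\nu(c'_\nu,d_\nu)$. Lemma 3.1(b) gives
$$\sigma t_\nu(y,d_\nu)=t_\nu(y',d_\nu).$$
Thus $\pi y=y'$ and $\operatorname{at}t_\nu(y,d_\nu)\subseteq D(B)$. As $y\le c_\nu\in B$, it follows that $D(B\cup\{y\})=D(B)\cup\{y\}$.

We must check that $\pi$ preserves the order between $y$ and each $z\in D(B)$. This is clear if they lie in different blocks, so suppose $|z|=\nu$. If $z\le c_\nu$, then $\sigma t_\nu(z,d_\nu)=t_\nu(\pi z,d_\nu)$, and Lemma 3.1(a) applies. If $z>c_\nu$, then $y<z$ and $y'\le c'_\nu<\pi z$. ∎

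Write $S<F$ if every member of $S$ is below every member of $F$.

**Lemma 4.2 (gluing).** *Let $\mu$ and $\lambda=\mu^+$ belong to $\mathcal N$. Let $K\subseteq[\lambda,\Lambda)$, $S\subseteq\lambda$, $F\subseteq[\mu,\lambda)$, and $\lambda\le e\le c<\lambda^+$ with $c\in K$. Suppose that*

* *$K\cup S$ and $K\cup F\cup\{e\}$ are good;*
* *$\operatorname{at}t_\lambda(e,c)\subseteq S\cup F$;*
* *$S<F$ and $\pi[S]<\pi[F]$.*

*Then $K\cup S\cup\{e\}$ is good.*

*Proof.* Put $D=D(K\cup S)\cup F\cup\{e\}$. We first show that $D$ is closed under the rule for $A=K\cup S\cup\{e\}$. Since $e\le c$, we may assume that the bound $a$ in the rule lies in $K\cup S$. The case $z\in D(K\cup S)$ is then clear. For $z=e$, use (6) with $e\le c\le d_\lambda$. The rule never applies to $z\in F$, because $A\cap\lambda=S<F$. Hence $D(A)\subseteq D$.

Next,
$$D(K\cup S)\subseteq D(K)\cup S\cup\mu.$$
Indeed, the applications of the rule to ordinals $\ge\lambda$ are those made in forming $D(K)$, while applications to ordinals below $\lambda$ produce only atoms below $\mu$.

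The map $\pi$ is increasing on $D(K\cup S)$ and on $F\cup\{e\}$. Let $z\in D(K\cup S)$ and $w\in F\cup\{e\}$. If $z\in D(K)$, both lie in $D(K\cup F\cup\{e\})$, so their order is preserved. Otherwise $z\in S\cup\mu$. Then $z<w$ and $\pi z<\pi w$, by the last hypothesis or by preservation of blocks. So $\pi$ is increasing on $D$. ∎

## 5. The forcing

By recursion on $\xi<\Lambda$ we define the *tokens* of stage $\xi$. Each token $x$ has *records* $r_i(x)$, $i<\theta$, which are expressions.

A set $Z$ of tokens is *closed* if it obeys rules (C1)–(C3) below at every stage. The poset $P_\xi$ consists of the small closed sets of tokens of stages below $\xi$, ordered by reverse inclusion. Our forcing is $P=P_\Lambda$. Give each condition $u$ a fixed enumeration $\langle x_j:j<|u|\rangle$, and put $r_i(u)=\langle r_i(x_j):j<|u|\rangle$.

Write $\mathcal N$ as the union of a chain $\langle\mathcal N_i:i<\theta\rangle$ of small sets. There are two kinds of stage.

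### Family stages

The datum is an ordinal $\tau<\Lambda$ and a partial array of conditions $w_{\beta,k,l}\in P_\xi$, for $\beta<\tau$ and $k,l<\theta$. For a generic filter $G$, it describes the sets
$$Y_\beta=\{k:w_{\beta,k,l}\in G\text{ for some }l\}.$$
The tokens are $\mathrm{bit}(\xi,k,\varepsilon)$ for $k<\theta$, $\varepsilon<2$, and $\mathrm{promise}(\xi,\beta,m)$ for $\beta<\tau$, $m<\theta$. The rules are:

**(C1)** $Z$ does not contain both $\mathrm{bit}(\xi,k,0)$ and $\mathrm{bit}(\xi,k,1)$.

**(C2)** If $\mathrm{bit}(\xi,k,1),\mathrm{promise}(\xi,\beta,m)\in Z$ and $m\le k$, then $w_{\beta,k,l}\subseteq Z$ for some $l$.

The $i$-th records of the two kinds of token are
$$\langle\mathrm{bit},\xi,\underline k,\underline\varepsilon\rangle,\qquad\big\langle\mathrm{promise},\xi,\underline m,\langle r_j(w_{\beta,k,l}):j,k,l\le i\rangle\big\rangle.$$
Triples are listed lexicographically, and the label "none" replaces undefined entries.

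### Rectangle stages

The datum is a *prepared array*. It consists of:

* a regular $\mu\in\mathcal N$ with $\lambda=\mu^+\in\mathcal N$;
* conditions $u_{\alpha,\gamma}\in P_\xi$ for $\alpha<\lambda$, $\gamma<\mu$;
* a $\lambda$-chart $\bar c$ and ordinals $e_\alpha\in[\lambda,c_\lambda]$ for $\alpha<\lambda$;
* an ordinal $\delta\in[\mu,\lambda)$ and a small set $R\subseteq\delta$;
* expressions $s_{\gamma,i}$, for $\gamma<\mu$ and $i<\theta$, with all atoms below $\delta$.

Let $\bar c^\alpha$ be $\bar c$ with $c_\lambda$ replaced by $e_\alpha$. We require, for all $\alpha,\gamma,i$, that
$$[r_i(u_{\alpha,\gamma})]_{\bar c^\alpha}=s_{\gamma,i},\qquad\delta\cap\operatorname{at}t_\lambda(e_\alpha,c_\lambda)=R.\tag{7}$$
The tokens are $\mathrm{row}(\xi,\alpha)$ for $\alpha<\lambda$ and $\mathrm{col}(\xi,\gamma)$ for $\gamma<\mu$. The rule is:

**(C3)** If $\mathrm{row}(\xi,\alpha),\mathrm{col}(\xi,\gamma)\in Z$, then $u_{\alpha,\gamma}\subseteq Z$.

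Put $F_\alpha=\operatorname{at}t_\lambda(e_\alpha,c_\lambda)\setminus\delta$ and $K_i=\{c_\lambda\}\cup\{c_\nu:\lambda<\nu\in\mathcal N_i\}$. The $i$-th records are
$$\langle\mathrm{row},\xi,\underline\mu,K_i,e_\alpha,F_\alpha\rangle,\qquad\langle\mathrm{col},\xi,\underline\mu,K_i,R,s_{\gamma,i}\rangle.$$

### Bookkeeping and basic properties

Every possible datum belongs to $H_\Lambda$, which has size $\Lambda$. List $H_\Lambda$ in type $\Lambda$ so that each member appears cofinally often. At stage $\xi$, use the $\xi$-th object if it is a legitimate datum over $P_\xi$. Otherwise use the family datum with $\tau=0$. A legitimate datum stays legitimate later, and $\Lambda$ is regular. So every datum over $P$ is used cofinally often.

Directed unions of closed sets are closed. Hence $P$ is $\theta$-directed closed.

Let $p\restriction\xi$ be the set of tokens of $p$ of stages below $\xi$. It belongs to $P_\xi$. If $q\in P_\xi$ contains $p\restriction\xi$, then $q\cup p\in P$. Hence $P_\xi$ is a complete suborder of $P$.

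**Lemma 5.1.** *Every small subset of a closed set is contained in a condition.*

*Proof.* Repeatedly add, from the closed set, the witnesses demanded by (C2) and (C3). If $\theta>\omega$, the result of $\omega$ rounds is small and closed. If $\theta=\omega$, always treat the highest stage with unmet demands. The added tokens have lower stages, so this highest stage decreases and the process terminates. ∎

**Lemma 5.2.** *Let $\mu>\theta$ be regular with $\mu^{++}\le\Lambda$. Every array $\langle u_{\alpha,\gamma}:\alpha<\mu^{++},\gamma<\mu\rangle$ of conditions has $\mu^+$ rows which, after reindexing, are the rows of a prepared array.*

*Proof.* Let $\lambda=\mu^+$. By Lemma 3.2, choose a $\lambda^+$-chart coding all the records $r_i(u_{\alpha,\gamma})$. For each $\alpha$, choose $e_\alpha\in[\lambda,\lambda^+)$ above the at most $\mu$ atoms in the codes of row $\alpha$. Adding $e_\alpha$ as the $\lambda$-th entry gives a $\lambda$-chart that codes all records of that row.

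The resulting sequence of codes, indexed by $(\gamma,i)$, has at most $\lambda^\mu=\lambda$ possible values. So there are $\lambda$ rows with the same sequence $\langle s_{\gamma,i}\rangle$. Choose $c_\lambda<\lambda^+$ above their $e_\alpha$.

Since $\mu^{<\theta}=\mu$, we may assume that the small sets $\operatorname{at}t_\lambda(e_\alpha,c_\lambda)$ form a $\Delta$-system, with root $R$. Choose $\delta\in[\mu,\lambda)$ above $R$ and above all atoms of all $s_{\gamma,i}$. Discard the at most $\mu$ rows whose set meets $\delta\setminus R$. The remaining rows satisfy (7). ∎

## 6. The chain condition

**Proposition 6.1.** *$P$ is $\theta^+$-cc.*

*Proof.* We find two conditions $p,q$ and a lift $\pi$ that sends the relevant records of both to those of $p$. The tokens that $\pi$ matches with tokens of $p$ will form a closed set.

**Step 1: the relevant records.** Given a condition $p$, choose $N_\xi<\theta$ by recursion on the stages $\xi$ occurring in $p$. Let $N_\xi^-$ be the supremum of the earlier values. Choose $N_\xi\ge N_\xi^-$ so that:

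(i) at a family stage, every instance of (C2) in $p$ at $\xi$ has a witness $w_{\beta,k,l}\subseteq p$ with $k,l\le N_\xi$;

(ii) at a rectangle stage, $\mathcal N_{N_\xi}$ contains every $\nu\in\mathcal N$ whose label occurs in some $s_{\gamma,i}$ with $\mathrm{col}(\xi,\gamma)\in p$ and $i\le N_\xi^-$.

This is possible because $p$ is small and $\theta$ is regular. For the same reason, the $N_\xi$ have a common bound $N<\theta$.

**Step 2: choosing two conditions.** Let $\theta^+$ conditions be given. We may assume that they have the same bound $N$. For each of them put $E_p=\langle r_i(p):i\le N\rangle$. By Lemma 3.2, choose a $\theta^+$-chart $\bar d$ coding every $E_p$. Put $B_p=\operatorname{at}[E_p]_{\bar d}\subseteq\theta^+$.

Thin out so that the $B_p$ form a $\Delta$-system. After $B_p$ is collapsed to its order type, there are only $\theta$ possibilities for the code and the image of the root. So there are distinct $p,q$ in the family and an order isomorphism $f:B_q\to B_p$ which fixes $B_p\cap B_q$ pointwise and satisfies $f[E_q]_{\bar d}=[E_p]_{\bar d}$.

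Let $\pi$ be the lift of the function $f\cup\mathrm{id}_{B_p}$. From now on, "good" refers to $\pi$, and the $N_\xi$ are those chosen for $p$.

For two tokens, or two conditions, call $x$ an *$M$-copy* of $x'$ if
$$\bigcup_{i\le M}\operatorname{at}r_i(x)\text{ is good}\qquad\text{and}\qquad\pi r_i(x)=r_i(x')\text{ for all }i\le M.$$
An $M$-copy is an $M'$-copy for all $M'\le M$. If a condition $u$ is an $M$-copy of $u'$, every token of $u$ is an $M$-copy of a token of $u'$. A token of stage $\xi$ can only be a copy of a token of the same kind and of stage $\pi\xi$.

The lift $\hat f$ is increasing, is contained in $\pi$, and sends $E_q$ to $E_p$. By the definition of a lift, its domain contains $D(\operatorname{at}E_q)$. So $q$ is an $N$-copy of $p$. The same argument with $\mathrm{id}_{B_p}$ shows that $p$ is an $N$-copy of itself.

Let $Z$ be the set of tokens that are, for some $\xi'$, an $N_{\xi'}$-copy of a token of $p$ of stage $\xi'$. Then $p\cup q\subseteq Z$. Moreover, for each stage $\xi'$ occurring in $p$:

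$(*)$ If a condition $u$ is an $N^-_{\xi'}$-copy of a condition $u'\subseteq p\restriction\xi'$, then $u\subseteq Z$.

By Lemma 5.1, it now suffices to show that $Z$ is closed.

**Step 3: $Z$ is closed.** Consider tokens of $Z$ at a stage $\xi$. Put $\xi'=\pi\xi$, $M=N_{\xi'}$ and $M^-=N^-_{\xi'}$. Primes denote the data of stage $\xi'$.

*(C1).* If $\mathrm{bit}(\xi,k,\varepsilon)\in Z$, then $\mathrm{bit}(\xi',k,\varepsilon)\in p$, because $\pi$ does not change labels. So (C1) for $Z$ follows from (C1) for $p$.

*(C2).* Suppose $\mathrm{bit}(\xi,k,1),\mathrm{promise}(\xi,\beta,m)\in Z$ with $m\le k$. They are $M$-copies of tokens $\mathrm{bit}(\xi',k,1)$ and $\mathrm{promise}(\xi',\beta',m)$ of $p$. By (i), there is $w'_{\beta',k,l}\subseteq p$ with $k,l\le M$. Comparing the $M$-th records of the two promises shows that $w_{\beta,k,l}$ is defined and is an $M$-copy of $w'_{\beta',k,l}$. By $(*)$, it is contained in $Z$.

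*(C3).* Suppose $\mathrm{row}(\xi,\alpha),\mathrm{col}(\xi,\gamma)\in Z$. They are $M$-copies of tokens $\mathrm{row}(\xi',\alpha')$ and $\mathrm{col}(\xi',\gamma')$ of $p$. The labels give $\mu=\mu'$. Put
$$K=K_M,\qquad S=R\cup\bigcup_{i\le M}\operatorname{at}s_{\gamma,i},\qquad F=F_\alpha.$$
The column records show that $K\cup S$ is good and that $\pi[S]\subseteq\delta'$. The row records show that $K\cup F\cup\{e_\alpha\}$ is good and that $\pi[F]=F'_{\alpha'}\subseteq[\delta',\lambda)$. Also $S\subseteq\delta$, $F\subseteq[\delta,\lambda)$, and $\operatorname{at}t_\lambda(e_\alpha,c_\lambda)=R\cup F$. By Lemma 4.2, the set $A=K\cup S\cup\{e_\alpha\}$ is good.

Let
$$E=\langle r_i(u_{\alpha,\gamma}):i\le M^-\rangle,\qquad E'=\langle r_i(u'_{\alpha',\gamma'}):i\le M^-\rangle.$$
By (7), their codes in the charts $\bar c^\alpha$ and $(\bar c')^{\alpha'}$ are $\langle\underline1,\langle s_{\gamma,i}\rangle_{i\le M^-}\rangle$ and $\langle\underline1,\langle s'_{\gamma',i}\rangle_{i\le M^-}\rangle$. The first has all its atoms in $S$, and $\pi$ sends it to the second. In particular, they contain the same labels.

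By (ii), every $\nu>\lambda$ whose label occurs in these codes belongs to $\mathcal N_M$. For such $\nu$ we have $c_\nu\in K$ and $\pi c_\nu=c'_\nu$. At level $\lambda$ we have $e_\alpha\in A$ and $\pi e_\alpha=e'_{\alpha'}$. So Lemma 4.1 applies, and $u_{\alpha,\gamma}$ is an $M^-$-copy of $u'_{\alpha',\gamma'}$.

Since $p$ is closed, $u'_{\alpha',\gamma'}\subseteq p\restriction\xi'$. By $(*)$, $u_{\alpha,\gamma}\subseteq Z$. ∎

## 7. Proof of Theorem 2.1

The poset $P$ has size $\Lambda$, is $\theta$-directed closed and is $\theta^+$-cc. So it preserves cofinalities and forces $2^\theta\le\Lambda$. Let $G$ be generic.

**Proof of (R).** Let $\dot g$ name a function $\mu^{++}\times\mu\to2$. For each $(\alpha,\beta)$, list a maximal antichain as $\langle u_{\alpha,(\beta,l)}:l<\theta\rangle$, allowing repetitions, so that
$$u_{\alpha,(\beta,l)}\Vdash\dot g(\alpha,\beta)=v_\alpha(\beta,l).$$
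Since $2^\mu=\mu^+$, there are $\mu^{++}$ rows with the same function $v_\alpha=v$. Identify $\mu\times\theta$ with $\mu$. By Lemma 5.2, a set $I$ of $\mu^+$ of these rows forms a prepared array. We keep their original indices.

Fix, in $V$, distinct stages $\xi_k$, $k<\theta$, that use this array. Put
$$A_k=\{\alpha\in I:\mathrm{row}(\xi_k,\alpha)\in\textstyle\bigcup G\}.$$

We claim that for every $\alpha\in I$ and small $b\subseteq\mu$, there is $k$ such that $\alpha\in A_k$ and each $g(\cdot,\beta)$, $\beta\in b$, is constant on $A_k$. Note that $b\in V$. Any condition extends to a condition $p$ containing some $u_{\alpha,(\beta,l_\beta)}$ for each $\beta\in b$. Choose $\xi_k$ not occurring in $p$. Then
$$p\cup\{\mathrm{row}(\xi_k,\alpha)\}\cup\{\mathrm{col}(\xi_k,(\beta,l_\beta)):\beta\in b\}$$
is a condition. By (C3), it forces $\dot g(\alpha',\beta)=v(\beta,l_\beta)$ for all $\alpha'\in A_k$ and $\beta\in b$. The claim follows by density.

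The sets $A_k$ of size at most $\mu$ cannot cover $I$. Choose $\alpha^*\in I$ outside all of them, discard them, and put $h=g(\alpha^*,\cdot)$. The claim for $\alpha^*$ gives (R).

**Proof of (P).** Let $\mathcal Y=\{Y_\beta:\beta<\tau\}\in V[G]$ be as in (P). By the chain condition and the bookkeeping, some family stage $\xi$ describes these sets. Put $G_\xi=G\cap P_\xi$. Work in $V[G_\xi]$ with the quotient $Q=\{p\in P:p\restriction\xi\in G_\xi\}$, which is closed under unions of small chains. Let
$$Y=\{k:\mathrm{bit}(\xi,k,1)\in\textstyle\bigcup G\}.$$
All bits and promises mentioned below are at stage $\xi$.

We can add $\mathrm{promise}(\xi,\beta,m)$ to any condition by taking $m$ above the indices of its bits. Hence every $Y\setminus Y_\beta$ is small. We also have:

$(\dagger)$ Suppose $p\in Q$, $k$ is above the indices of its bits, and $k\in Y_\beta$ for every $\beta$ promised in $p$. Then some extension of $p$ in $Q$ forces $k\in\dot Y$.

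To see this, take $q\in G_\xi$ containing $p\restriction\xi$ and a witness $w_{\beta,k,l}$ for each promised $\beta$. The required extension is $q\cup p\cup\{\mathrm{bit}(\xi,k,1)\}$. By $(\dagger)$ and the hypothesis on $\mathcal Y$, the set $Y$ is unbounded.

Finally, suppose that $\mathcal Y$ is contained in a normal measure $U$ of $V[G]$. Let $p_0\in Q$ force that $\dot C$ is a club in $\theta$. In $V[G_\xi]$, build a continuous chain $\langle p_i:i<\theta\rangle$ such that $p_{i+1}$ forces some $\zeta_i>i$ into $\dot C$. Let $b_i$ be the set of $\beta$ promised in $p_i$. The set
$$\{k:k\in Y_\beta\text{ for all }i<k\text{ and }\beta\in b_i\}$$
belongs to $U$, so it meets every club. Choose a limit $k$ in it such that, for all $i<k$, the ordinal $\zeta_i$ and the bit indices of $p_i$ are below $k$. Then $p_k$ forces $k\in\dot C$, and $(\dagger)$ gives an extension forcing $k\in\dot Y$. So $Y$ is stationary. ∎

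This completes the proofs of Theorems A and B.

## 8. Proof of Theorem C

Let $\theta$ be Laver-indestructibly supercompact, with GCH from $\theta$ on. Define a poset $\mathbb T$ in $\theta^{++}$ stages. As at a family stage, stage $\xi$ carries a partial array $w^\xi_{\beta,k,l}$ of conditions from earlier stages, describing sets $Y^\xi_\beta\subseteq\theta$ for $\beta<\theta^+$. Use bookkeeping so that every such array occurs.

A condition $p$ has a small set of stages. At each of its stages $\xi$ it specifies:

* a height $0<\delta_\xi<\theta$ and a function $s_\xi:\delta_\xi\to2$;
* functions $f_{\xi,\beta}:\delta_\xi\to\theta$ for a small set of $\beta<\theta^+$.

Conditions are ordered by extension of all data. We require that whenever $0<k<\delta_\xi$, $s_\xi(k)=1$ and $f_{\xi,\beta}[k]\subseteq k$, the condition $p$ extends some $w^\xi_{\beta,k,l}$.

Unions of small directed families are conditions, so $\theta$ remains supercompact. A height can be raised by extending $s_\xi$ with zeros. A new $\beta$ can be added by letting $f_{\xi,\beta}$ have constant value $\delta_\xi$. Let $S_\xi$ be the set whose characteristic function is the generic $s_\xi$. Then $S_\xi\setminus Y^\xi_\beta$ is nonstationary, since it misses the nonzero closure points of the generic $f_{\xi,\beta}$.

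Let $M\prec H_\chi$, for large $\chi$, contain the construction. Suppose that $|M|=\theta$, $\theta\subseteq M$ and $M^{<\theta}\subseteq M$.

**Claim.** *For every $p$ there is $p_M\in\mathbb T\cap M$ all of whose extensions in $M$ are compatible with $p$.*

First raise each height of $p$ by one, arranging that every $f_{\xi,\beta}$ takes a value at least the new height. Let $p_M$ result from deleting all stages and indices $\beta$ outside $M$. It is a condition, because the witnesses for $\xi,\beta\in M$ lie in $M$. It belongs to $M$ by closure.

Given $q\le p_M$ in $M$, combine the data of $p$ and $q$. For $\xi\in M$ and $\beta\notin M$, extend $f^p_{\xi,\beta}$ to domain $\delta^q_\xi$ with constant value $\delta^q_\xi$. The extended function has no closure point in $[\delta^p_\xi,\delta^q_\xi)$, so no new witness is needed. This gives a common extension and proves the claim.

By the claim and elementarity, if $\mathcal A\in M$ is a maximal antichain, then $\mathcal A\cap M$ is predense. Hence $\mathbb T$ is $\theta^+$-cc.

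Let $\dot A$ name an unbounded subset of $\theta$, and take $M$ containing $\dot A$. For $q\in\mathbb T\cap M$, the set
$$A_q=\{k:\text{some extension of $q$ forces }k\in\dot A\}$$
is unbounded. A recursion of length $\theta$ gives one set $X\in V$ that splits all these $\theta$ sets. Given $p$, there are arbitrarily large $k\in A_{p_M}$ both in $X$ and outside $X$. For each such $k$, some extension of $p_M$ in $M$ forces $k\in\dot A$, and this extension is compatible with $p$. Thus $X$ is forced to split $\dot A$.

It follows that $\mathfrak s(\theta)\le(2^\theta)^V=\theta^+$. Equality holds because $\theta$ is weakly compact (Suzuki; see [FM, §4]).

Now take $\theta^+$ subsets of $\theta$ in the extension. After complementing some of them, they lie in one normal measure, and they are described at some stage $\xi$. Repeat the stationarity argument at the end of §7, with $b_i$ the set of $\beta$ for which $p_i$ specifies $f_{\xi,\beta}$. Make the heights at $\xi$ increase, and choose $k$ so that $p_k$ has height $k$ there. After adding witnesses from the generic filter below $\xi$, we may set $s_\xi(k)=1$. Hence $S_\xi$ is stationary.

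None of the given sets splits $S_\xi$ into two stationary sets. Therefore $\mathfrak s_{\rm stat}(\theta)>\theta^+$. ∎
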